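# Proof of a Mott Glass Phase in Dimerized Quantum Antiferromagnets

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that spin-1/2 dimer antiferromagnets with random intra-dimer exchange have a Mott glass phase in two and three dimensions. At zero field the spin correlations decay exponentially, there is no spin gap, and the compressibility vanishes. If weak dimers are rare, the magnetization is at most of order $\exp[-c/(|h|+\sqrt T)]$ and the susceptibility at most of order $\exp(-c/\sqrt T)$, in any dimension and with frustration allowed. Both laws are attained on a bond-diluted lattice. For the unfrustrated nearest-neighbor bilayer, the zero-temperature law is exact up to logarithms in the exponent. The proof writes the partition function as a birth-and-death process with positive weights and uses no replicas.

---

Disorder allows interacting bosons to insulate without an energy gap. The generic outcome is the compressible Bose glass [1], but particle-hole symmetry is believed to produce an incompressible Mott glass instead [2]. Coupled spin dimers are a natural setting for this question. Their triplet excitations are lattice bosons, the magnetic field is the chemical potential, and the uniform susceptibility is the compressibility [3]. Particle-hole symmetry is exact at zero field.

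Signatures of a Mott glass have been measured in bromine-doped DTN [4], and the phase appears in renormalization-group and scaling studies of rotor models [5]. Roscilde and Haas [6] described their simulations by independent rare clusters, a picture that suggests $m\sim e^{-c/h}$ and $\chi\sim e^{-c/\sqrt T}$. Simulations of spin-1/2 magnets are fitted to $\chi\sim\exp(-b/T^\alpha)$ with varying $\alpha$ [7]. For the dimer model considered here, Thomson and Krüger [8] used a one-loop calculation with replica symmetry breaking. They found a compressibility amplitude that vanishes linearly at the tip of the Mott lobe and took this as an indication of a Mott glass.

Less is known rigorously. Multiscale analysis gives spatial decay of correlations in disordered quantum Ising and rotor models [9], but it allows a rare region of volume $V$ to relax in a time $e^{cV}$. Reflection positivity bounds the susceptibility of certain models by a constant [10]. We know of no earlier proof that a gapless disordered phase of a dimer magnet is incompressible.

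In this Letter we give such a proof and determine the form of the singularity at the tip.

We consider $N$ dimers on a finite set $\Lambda\subset\mathbb Z^d$, with

$$
H=\sum_i\left[J_i\,\mathbf S_{i1}\cdot\mathbf S_{i2}-DM_i^2-hM_i\right]+\sum_{e}H_e, \tag{1}
$$

$$
H_{e}=J^\parallel_e(\mathbf S_{i1}\cdot\mathbf S_{j1}+\mathbf S_{i2}\cdot\mathbf S_{j2})+J^\times_e(\mathbf S_{i1}\cdot\mathbf S_{j2}+\mathbf S_{i2}\cdot\mathbf S_{j1}).
$$

Here $M_i=S^z_{i1}+S^z_{i2}$ and $D\ge0$. Each dimer belongs to at most $z$ bonds $e=\{i,j\}$, of length at most $R$ in the maximum norm. The inter-dimer couplings are arbitrary, subject to $|J_e^\parallel|\le J_1$ and $|J_e^\times|\le J_2$. We set $J_1=1$. The $J_i$ are independent random variables with

$$
J_i\ge J_->2D+zJ_2. \tag{2}
$$

The model of Ref. [8] has nearest-neighbor bonds with $J_e^\parallel=J_1$ and $J_e^\times=J_2$. Condition (2) allows $J_-\ll J_1$, so regions of weak dimers can be locally ordered.

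With $M=\sum_iM_i$ and $\beta=1/T$, let $m(T,h)=\overline{\langle M\rangle}/N$ and $\chi(T)=\beta\overline{\langle M^2\rangle}_{h=0}/N$. The bar is the disorder average. "Ground state" means the $T\to0$ limit of the Gibbs state.

**Theorem 1.** *There are positive constants $J_*,p_*,c,C$, depending only on $d,R,z,J_2,D,J_-$, such that the following holds if $\Pr(J_i<J_*)\le p_*$ for all $i$. For every $\Lambda$ and $|h|+\sqrt T\le c$,*

$$
|m(T,h)|\le Ce^{-c/(|h|+\sqrt T)},\qquad \chi(T)\le Ce^{-c/\sqrt T}. \tag{3}
$$

*Almost surely there are finite $C_x$, independent of $\Lambda$, such that the zero-field ground state satisfies*

$$
|\langle S^a_{xn}S^a_{yn'}\rangle|\le C_xe^{-|x-y|/3} \tag{4}
$$

*for all dimers $x,y$, all spin components $a$ and $n,n'\in\{1,2\}$.*

The system is therefore an insulator whose compressibility vanishes at the tip, whichever of $T$ and $h$ goes to zero first. The next theorem shows that it can be gapless. There $m$ and $\chi$ denote lower limits over growing cubes, and $h>0$ and $T$ are small.

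**Theorem 2.** *Let $d=2$ or $3$ and $D=0$. Let the $J_i$ be identically distributed and satisfy (2), with $J_-$ below a constant depending only on $d$.*

*(a) In the nearest-neighbor model, suppose that $\Pr(J_i\le J_-+u)\ge cu$ for small $u>0$. Then*

$$
m(0,h)\ge\begin{cases}\exp(-Ch^{-1}|\ln h|^{d+1}),&J_2=0,\\ \exp(-Ch^{-2}|\ln h|),&J_2>0.\end{cases} \tag{5}
$$

*(b) Suppose instead that each axial bond of length 1 or 2 is present independently, with a fixed probability in $(0,1)$, and carries couplings $J_1,J_2$. If $\Pr(J_i=J_-)>0$, then*

$$
m(T,h)\ge\tanh(h/T)\,e^{-C/(h+\sqrt T)},\qquad \chi(T)\ge e^{-C/\sqrt T}. \tag{6}
$$

A box distribution on $[J_-,J_+]$, with $J_-$ small and $J_+$ large, satisfies both Theorem 1 and Theorem 2(a). The model of Ref. [8] thus has a Mott glass phase, also for small frustrating $J_2>0$. For $J_2=0$ we obtain $\ln(1/m)=h^{-1+o(1)}$. On the diluted lattice the bounds agree up to the constants, and $\alpha=1/2$ exactly.

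The proof of Theorem 1 starts from the symmetry between the two layers of spins. It turns imaginary-time evolution into a completely positive evolution of one layer, as in Ref. [11], with the intra-dimer exchange acting as depolarizing noise. Strong noise is known to relate quantum dynamics to percolation [12], and noisy measurements can imitate an interaction [13]. Here, however, the noise is weak in the rare regions and the evolution does not preserve the trace.

We show that the partition function is nevertheless a positive sum over space-time clusters of "active" dimers, and that each cluster conserves its own magnetization $Q$. A cluster with $v$ dimers in its cross-section carries a factor $e^{-c\beta Q^2/v}$, whatever the couplings inside it. We then prove that such a cluster has probability at most of order $e^{-cv}$. The two factors balance at $v\sim T^{-1/2}$, and a field can magnetize a cluster only if $v\gtrsim1/h$.

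For Theorem 2 we show that a rare region is Néel ordered although it is coupled to its surroundings. This uses reflection positivity [14] and a decoupling method of Mishra and Senthilkumar [15]. In $d=2$ it also uses the computer-assisted theorem of Ref. [16].

The theorems concern rare but strong disorder. They do not reach the transition to the Néel phase or the weak disorder treated in Ref. [8]. We have not proved the absence of order at $h\ne0$. For nearest-neighbor bonds, the matching lower bound on $\chi$ remains open, as does the exact exponent of $m$ when $J_2>0$.

Within this regime, Eq. (3) shows that the compressibility averaged over $(0,h)$ vanishes faster than any power of $h$, which excludes a linear law at the tip. It also constrains fits to simulations and experiments: an exponent $\alpha<1/2$, or a residual $\chi(0)>0$, cannot be asymptotic.

# Supplementary Material

We prove Theorem 1 in the first five sections and Theorem 2 in the last two. Constants $c,C$ may change between lines, and auxiliary symbols are local to each section.

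## Mapping to a Birth-and-Death Process

Represent a state by a $2^N\times2^N$ matrix $X$, with the Hilbert–Schmidt inner product. Set $S^a_{i1}X=\frac12\sigma_i^aX$ and $S^a_{i2}X=-\frac12X\sigma_i^a$. For the singlet projector $\mathcal P_i=\frac14-\mathbf S_{i1}\cdot\mathbf S_{i2}$, and with $\Sigma^a=\sigma_i^a\sigma_j^a$, we have

$$
M_iX=\tfrac12[\sigma_i^z,X],\qquad \mathcal P_iX=\tfrac14\Big(X+\sum_a\sigma^a_iX\sigma^a_i\Big),
$$

$$
-H_eX=\tfrac14\sum_a\left[J_e^\times(\sigma_i^aX\sigma_j^a+\sigma_j^aX\sigma_i^a)-J_e^\parallel\{\Sigma^a,X\}\right].
$$

A map $X\mapsto\sum_\nu F_\nu XF_\nu^\dagger$ is completely positive (CP). Its trace on the spin Hilbert space is $\sum_\nu|\mathrm{tr}F_\nu|^2\ge0$. Call a map *admissible* if it is a CP map plus an anticommutator with a Hermitian matrix. By the Trotter formula it generates a CP semigroup. An example is $-[F,[F,\cdot\,]]$ with $F$ Hermitian.

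Put $4\gamma=J_--2D-zJ_2$, $\delta_i=J_i-J_-+\gamma$ and $\tilde J_e=J_e^\parallel-J_e^\times$. Let $z_i$ be the number of bonds at $i$, and let $0<g\le\gamma/z$. Up to a constant, $-H$ at $h=0$ equals

$$
\mathcal L=\sum_i(\delta_i\mathcal P_i+\mathcal N_i-\gamma M_i^2)+\sum_e\mathcal B_e,
$$

where

$$
\mathcal N_i=(D+\gamma)(2\mathcal P_i+M_i^2)+(zJ_2+\gamma-z_ig)\mathcal P_i,
$$

$$
\mathcal B_e=-H_e+g(\mathcal P_i+\mathcal P_j)+\frac{3\tilde J_e^2}{4g}-\frac{5g}4 .
$$

The map $(2\mathcal P_i+M_i^2)X=X+\frac12(\sigma_i^xX\sigma_i^x+\sigma_i^yX\sigma_i^y)$ is CP. The map $-H_e+J_2(\mathcal P_i+\mathcal P_j)$ is admissible because $|J_e^\times|\le J_2$. Hence $\sum_i\mathcal N_i+\sum_{e\in E}\mathcal B_e$ is admissible for every set $E$ of bonds.

Suppose that one end of $e$ is a singlet, say $\mathcal P_iX=X$. Then $X$ commutes with $\sigma_i^a$. It follows that $-H_eX=-\frac14\tilde J_e\sum_a\{\Sigma^a,X\}$ and $\sigma_j^aX\sigma_j^a=\Sigma^aX\Sigma^a$. Therefore

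$$
\mathcal B_eX=\frac g4\sum_a\Big(\Sigma^a-\frac{\tilde J_e}g\Big)X\Big(\Sigma^a-\frac{\tilde J_e}g\Big). \tag{S1}
$$

On such states $\mathcal B_e$ itself acts as a CP map, for either sign of the couplings.

For a set $A$ of *active* dimers, let $V_A$ be the subspace in which all other dimers are singlets. On $V_A$,

$$
\mathcal L=\mathcal G_A+\sum_{i\in A}\delta_i\mathcal P_i+\sum_{e\not\subset A}\mathcal B_e,
$$

$$
\mathcal G_A=\sum_{i\notin A}\delta_i+\sum_i(\mathcal N_i-\gamma M_i^2)+\sum_{e\subset A}\mathcal B_e .
$$

The admissible map $\mathcal G_A$ preserves $V_A$. A *death* $\delta_i\mathcal P_i$ maps $V_A$ into $V_{A\setminus i}$, and a *birth* $\mathcal B_e$ maps it into $V_{A\cup e}$.

Starting from $A=\Lambda$, iteration of Duhamel's formula gives a norm-convergent expansion $e^{\beta\mathcal L}=\int d\omega\,\Phi_\omega$. A history $\omega$ is a sequence of births and deaths in $[0,\beta]$. The CP map $\Phi_\omega$ is their time-ordered product, with evolution by $\mathcal G_{A(t)}$ in between. The weights $\mathrm{Tr}\,\Phi_\omega\ge0$ define a probability law, with expectation $\mathsf E$.

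Let $\Phi_t$ be the product up to time $t$. Summing over all continuations shows that the conditional rate of a jump $\mathcal K$ is

$$
\mathsf r_t(\mathcal K)=\frac{\mathrm{Tr}\,[e^{(\beta-t)\mathcal L}\mathcal K\Phi_t]}{\mathrm{Tr}\,[e^{(\beta-t)\mathcal L}\Phi_t]} .
$$

These rates determine the law. The functional $\mathsf r_t$ is linear, normalized and nonnegative on CP maps. It depends only on the restriction of $\mathcal K$ to $V_{A(t)}$. Since $\mathcal P_j-\frac14$ is CP, an active dimer dies at rate

$$
d_j(t)=\delta_j\mathsf r_t(\mathcal P_j)\ge\delta_j/4. \tag{S2}
$$

Now let $i$ be inactive. Adding to (S1) the same CP map with $\tilde J_e\to-\tilde J_e$ gives $\frac g2(4\mathcal P_j-1)+3\tilde J_e^2/2g$ on $V_A$. Hence

$$
\mathsf r_t(\mathcal B_e)\le\lambda+\frac{2g}\gamma\,d_j(t)\,\mathbf 1_{j\in A},\qquad \lambda=2g+\frac{3(1+J_2)^2}{2g}. \tag{S3}
$$

## Comparison with Percolation

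Divide time into steps of length $\Delta t$. Call the cell $(i,l)$ *busy* if, in step $l$, a birth occurs on a bond at $i$, or $i$ is active at the end of the step. Call a site *weak* if $J_i<J_*$.

**Lemma 1.** *For $0<\epsilon<1$ there are $g,\Delta_0,J_*,\eta>0$ such that the following holds for $\Delta_0/2\le\Delta t\le\Delta_0$. For any fixed couplings, the busy cells are stochastically dominated by independent "open" cells. These are open with probability $1-\eta\ge\epsilon$ at weak sites and $\epsilon$ elsewhere.*

*Proof.* We generate the process from independent inputs, renewed at each step. Let $\xi=2zg/\gamma$. Site $j$ has a rate-one Poisson clock, run at speed $(1+\xi)d_j(t)$ while $j$ is active. Each ring is independently a death with probability $1/(1+\xi)$, and otherwise an *attempt*. The site also makes spontaneous attempts at rate $z\lambda$. By (S3), all birth rates are reproduced by accepting attempts, with history-dependent probabilities, as births on the bonds at $j$.

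Fix a step. Let $u_j$ count the spontaneous attempts. Let $b_j(a)$ count the attempts before the $a$th death in the sequence of rings. With $\zeta=1/(4z+4)$, define the independent variables

$$
y_j=u_j+\sup_{a\ge0}\,[b_j(a)-\zeta a].
$$

Given $K$, choose $g$ so that $\mathsf Ee^{K(b_j(1)-\zeta)}\le1$, and then $\Delta_0$ so that $\mathsf Ee^{Ku_j}\le2$. The maximal inequality for supermartingales gives $\Pr(y_j\ge y)\le3e^{-Ky/2}$.

Let $n_j$ be the number of attempts actually made at $j$. Write $k\sim j$ if $k$ equals $j$ or shares a bond with it. Site $j$ has at most $1+\sum_{k\sim j}n_k$ periods of activity, so

$$
n_j\le y_j+\zeta+\tfrac14\max_{k\sim j}n_k .
$$

Let $\rho_k$ be the largest integer $\rho\ge0$ with $y_k\ge2^{\rho-2}$, or $-\infty$ if there is none. If $j$ is at graph distance greater than $\rho_k$ from every $k$, iteration gives

$$
n_j\le\sum_{\rho\ge0}4^{-\rho}(\zeta+2^{\rho-2})<1.
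$$

Thus births touch only the balls of radius $\rho_k+1$ about the sites $k$.

We have $\Pr(\rho_k\ge\rho)\le\pi_\rho=3\exp(-K2^{\rho-3})$. A ball of radius $\rho+1$ has at most $v_\rho=(2R(\rho+1)+1)^d$ sites. For every $k$ and $\rho$, mark each site of that ball independently with probability $\pi_\rho^{1/v_\rho}$. The whole ball is then marked with probability at least $\pi_\rho$, so the marked set dominates the union of the random balls. Different sites are marked independently, with probability at most $\sum_\rho v_\rho\pi_\rho^{1/v_\rho}$. This is below $\epsilon/2$ for large $K$.

An unmarked site takes part in no birth and makes no attempt. By (S2), its cell can be busy only if the first spacing of its clock exceeds $\delta_j\Delta t/4$. This independent event has probability $e^{-\delta_j\Delta t/4}$, which is below $\epsilon/2$ when $J_j\ge J_*$ and $J_*$ is large. For weak sites take $\eta=(1-\epsilon)(1-e^{-\gamma\Delta_0/8})$. ∎

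## Renormalization and Disorder Average

Consider this percolation model on $\mathbb Z^d\times\mathbb Z$. Two cells are adjacent if they differ by at most $R$ in space and one step in time. Fix $\epsilon=e^{-2R}/[3(2R+1)^d]$, which fixes $\eta$ and $J_*$. Define

$$
b=2d+2,\quad L_{k+1}=L_k^b,\quad \Theta_k=\lceil e^{\sqrt{L_k}}\rceil,\quad \Gamma=4\cdot3^d(bd+1).
$$

The $k$-box of a cell extends a distance $L_k$ from it in space and $\Theta_k$ in time. The cell *$k$-escapes* if a path leads from it out of this box, with all cells but the last open and inside the box. A site is *$k$-regular* if, given the weak sites, a cell at that site $k$-escapes with probability at most $e^{-\nu_kL_k}$, where $\nu_k=1+2^{-k}$. Otherwise it is $k$-singular.

The next lemma follows the multiscale scheme of Ref. [9]. We include the proof because we need this particular probability bound.

**Lemma 2.** *If the integer $L_0$ is large and $p_*$ is then small, a site is $k$-singular with probability at most $p_k=L_k^{-\Gamma2^k}$.*

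*Proof.* A $0$-escape requires a path with at least $L_0/R$ open cells. By counting paths, a site with no weak site within distance $L_0$ is $0$-regular. This proves the case $k=0$.

Suppose that within distance $L_{k+1}$ of $x$ there are $4b$ sites that are $k$-singular and more than $2L_k$ apart. By independence, this has probability at most $[(3L_{k+1})^dp_k]^{4b}\le p_{k+1}$. Otherwise the singular sites lie in fewer than $4b$ cubes of radius $2L_k$. We show that $x$ is then $(k+1)$-regular.

A self-avoiding open path over regular sites that covers a distance $r$ contains $\lfloor r/(L_k+R)\rfloor$ successive disjoint $k$-escapes. Each has at most $e^{2\sqrt{L_k}}$ possible endpoints. By the BK inequality [17], the probability of such a path from a given cell is at most

$$
\exp\left[-(\nu_kL_k-2\sqrt{L_k})\lfloor r/(L_k+R)\rfloor\right]. \tag{S4}
$$

A path leaving the $(k+1)$-box sideways crosses at most $4b$ concentric shells of regular sites, of total width at least $L_{k+1}-CL_k$. Each crossing has at most $e^{2\sqrt{L_{k+1}}}$ starting cells. By (S4), the probability is at most

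$$
\exp[-(\nu_k-CL_k^{-1/2})L_{k+1}]\le\tfrac12e^{-\nu_{k+1}L_{k+1}}.
$$

For escape in time, call step $l$ a barrier if, within the box, its cells at singular sites are closed and its cells at regular sites do not $k$-escape. A path to the top cannot pass a barrier at $0<l<\Theta_{k+1}-\Theta_k$. By the FKG inequality [17], a barrier has probability at least $\frac12\eta^{CL_k^d}$. Barriers $3\Theta_k$ apart are independent. Escape through the top or bottom therefore has probability at most

$$
2\exp\left(-\eta^{CL_k^d}\,\Theta_{k+1}/8\Theta_k\right).
$$

Since $\Theta_{k+1}\ge\exp(L_k^{d+1})$, this is also below $\frac12e^{-\nu_{k+1}L_{k+1}}$. ∎

By the Borel–Cantelli lemma, almost surely all sites within $2L_{k+1}$ of $x$ are $k$-regular for all large $k$. Applying (S4) with $L_k+R\le r\le L_{k+1}+R$ gives

$$
\Pr[(x,l)\text{ is connected to spatial distance }r]\le C_xe^{-r/3}. \tag{S5}
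$$

The exponents in Eq. (3) require control of cross-sections as well as diameters. Call an open cluster $\mathcal C$ of the slab $\Lambda\times\{1,\dots,\Theta\}$ *spanning* if it meets the first and last steps. Its mean cross-section is $|\mathcal C|/\Theta$. Let $W_n$ be the sum of those mean cross-sections of spanning clusters that exceed $n$.

**Lemma 3.** *Let $\mu=L_0^{-d}/2$. For all $n>0$ and $\Theta>3\Theta_0$,*

$$
\overline{\mathsf Ee^{\mu W_n}}\le\exp(CNe^{-\mu n}). \tag{S6}
$$

*Proof.* Let $\mathcal C_l$ be the section at step $l$. We have $v\mathbf 1_{v>n}\le(2v-n)_+$, and the right side is convex. By Jensen's inequality it suffices to bound, for each $l$, the average of

$$
\prod_{\mathcal C\text{ spanning}}\left(1+e^{-\mu n}e^{2\mu|\mathcal C_l|}\right)\le\sum_{F\subset\Lambda}e^{-\mu n|F|}e^{2\mu|Y_F|}.
$$

Here $Y_F$ is the union of the sections $\mathcal C_l$ that meet $F$. The inequality follows by expanding the product and choosing one site from each selected section. We will show that $\overline{\mathsf Ee^{2\mu|Y_F|}}\le C^{|F|}$, which gives (S6).

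Tile space by nested $k$-blocks of side $L_k$. Let $k_*$ be the first index with $3\Theta_{k_*}\ge\Theta$. For $k<k_*$, let $\mathcal Y_k$ be the set of $k$-blocks that meet $Y_F$. Each contains a cell at step $l$ that $k$-escapes, because its cluster spans the slab.

Let $\mathcal Y_{k_*}$ be the set of $k_*$-blocks visited at any time by the same clusters. Each connected component of this set meets $F$. If a cluster has spatial diameter above $2L_{k_*}$, all its cells $k_*$-escape. So all but at most $5^d|F|$ of these blocks contain a $k_*$-escaping cell of the slab.

By Lemma 2, the event just described for a $k$-block, $k\le k_*$, has averaged probability at most

$$
L_k^d(p_k+3\Theta_ke^{-L_k})\le L_k^{-\Gamma2^{k-1}}.
$$

The events are independent for $k$-blocks whose positions agree modulo three blocks, and any family contains a fraction $3^{-d}$ of such blocks. Each scale thus gives a bound on the probability of a prescribed sequence $(\mathcal Y_k)$. We multiply these bounds with exponents $2^{-k-1}$, whose sum is below one. With $N_k=|\mathcal Y_k|$, the probability is at most

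$$
w_{k_*}^{(N_{k_*}-5^d|F|)_+}\prod_{k<k_*}w_k^{N_k},\qquad w_k=L_k^{-\Gamma/(4\cdot3^d)}=L_k^{-1}L_{k+1}^{-d}.
$$

Now $e^{2\mu|Y_F|}\le e^{N_0}$, and we sum over $\mathcal Y_0,\mathcal Y_1,\dots$ in turn. The sum of $(ew_k)^{N_k}$ over subsets of one $(k+1)$-block is at most $(1+ew_k)^{L_{k+1}^d}\le e$. Each summation therefore replaces $e^{N_k}$ by $e^{N_{k+1}}$. Finally, the usual lattice-animal count gives at most $C_d^{\,j}$ choices of $\mathcal Y_{k_*}$ with $j$ blocks. For large $L_0$ and nonempty $F$,

$$
\sum_j(eC_d)^j\,w_{k_*}^{(j-5^d|F|)_+}\le C^{|F|}.\qquad∎
$$

## Compressibility

Divide $[0,\beta]$ into slabs of large length $\tau=\Theta\Delta t$. Let $I$ be one slab without its first step. For a given history, join the active points $(i,t)$, $t\in I$, along time lines and across bonds with both ends active. A resulting cluster $\mathcal C$ is spanning if its section $\mathcal C(t)$ is never empty. For spanning clusters define

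$$
v_{\mathcal C}=\frac1{|I|}\int_I|\mathcal C(t)|\,dt,\qquad s_{\mathcal C}=\gamma\int_I\frac{dt}{|\mathcal C(t)|}\ge\frac{\gamma\tau}{2v_{\mathcal C}}.
$$

The inequality is Cauchy–Schwarz, with $|I|\ge\tau/2$.

If $i$ is active during step $l$, then $(i,l)$ or $(i,l-1)$ is busy. Under the coupling of Lemma 1, each spanning cluster therefore determines a spanning open cluster $\mathcal C'$. Those that determine the same $\mathcal C'$ have total volume at most $2\Delta t|\mathcal C'|$. Hence

$$
\sum_{\mathcal C:\,v_{\mathcal C}>n}v_{\mathcal C}\le4W_{n/4}. \tag{S7}
$$

The charge $Q_{\mathcal C}(t)=\sum_{i\in\mathcal C(t)}M_i$ commutes with $\mathcal G_{A(t)}$. At a jump $\mathcal K$ it satisfies $Q_{\mathcal C}(t^+)\mathcal K=\mathcal KQ_{\mathcal C}(t^-)$ on $V_{A(t^-)}$. This holds because $M_i\mathcal P_i=\mathcal P_iM_i=0$ and $\mathcal B_e$ conserves $M_i+M_j$. Non-spanning clusters thus have zero charge, and $M$ is the sum of the spanning charges.

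For each spanning cluster write

$$
-\gamma\sum_{i\in\mathcal C(t)}M_i^2=-\frac{\gamma Q_{\mathcal C}^2}{|\mathcal C(t)|}-\frac\gamma{|\mathcal C(t)|}\sum_{\{i,j\}\subset\mathcal C(t)}(M_i-M_j)^2.
$$

The last term is admissible. We can therefore move the first term to the end of the slab and leave a CP evolution behind. The field term of the slab can be moved there as well. With $y=\tau h$, each spanning cluster contributes

$$
e^{-sQ^2+yQ}=\int_0^{2\pi}\frac{d\phi}{2\pi}\,\vartheta_s(\phi+iy)\,e^{i\phi Q},
$$

$$
\vartheta_s(\phi)=\sum_{k\in\mathbb Z}e^{-sk^2-ik\phi}=\sqrt{\frac\pi s}\sum_{k\in\mathbb Z}e^{-(\phi+2\pi k)^2/4s}.
$$

The map $e^{i\phi Q}$ is a unitary conjugation, hence CP, and $\vartheta_s>0$ on the real axis. At $h=0$ the histories and angles therefore have a joint probability law, with the same law of histories as before. For every complex $h$ the partition function obeys

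$$
\frac{Z(h)}{Z(0)}=\mathsf E\prod_{\text{slabs}}\ \prod_{\mathcal C\text{ spanning}}\frac{\vartheta_{s_{\mathcal C}}(\phi_{\mathcal C}+iy)}{\vartheta_{s_{\mathcal C}}(\phi_{\mathcal C})}. \tag{S8}
$$

For real $y$, the Gaussian form of $\vartheta_s$ bounds each ratio in modulus by $e^{y^2/4s}$, as in the complex translations of Ref. [18]. It also gives $-(\ln\vartheta_s)''\le1/2s$, because $e^{\phi^2/4s}\vartheta_s$ is log-convex. For $s\ge\max(2|y|,4)$, the Fourier form bounds the ratio by $\exp(Ce^{-s/2})$ and gives $|(\ln\vartheta_s)''|\le Ce^{-s}$.

Set $n=\sqrt{\gamma\tau}$ and $y=n\sqrt\mu/2\le n/4$. The corresponding field is $h_\tau=\gamma\sqrt\mu/2n$. A slab has at most $N$ spanning clusters. Those with $v_{\mathcal C}\le n$ have $s_{\mathcal C}\ge n/2\ge2y$, so the Fourier bound applies. For the others we use $y^2/4s_{\mathcal C}\le\mu v_{\mathcal C}/8$. The open cells of different slabs are independent for fixed couplings. Equations (S7) and (S8) thus give

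$$
\frac{Z(h_\tau)}{Z(0)}\le\left[\exp(CNe^{-n/4})\;\mathsf Ee^{\mu W_{n/4}}\right]^{\beta/\tau}.
$$

Taking logarithms, and using Jensen's inequality and (S6), we find

$$
\int_0^{h_\tau}m(T,h)\,dh\le C\tau^{-1}e^{-cn}.
$$

Since $m$ is odd and increasing, $|m|\le Ce^{-cn}$ for $|h|\le h_\tau/2$. Choose the smallest number of slabs for which $h_\tau\ge2|h|$. Then $n\ge c/(|h|+\sqrt T)$, which proves the first bound in Eq. (3).

For the susceptibility take one slab and $iy=\theta$ real. The left side of (S8) becomes $\langle\cos\theta M\rangle$. Two derivatives at $\theta=0$ give

$$
\langle M^2\rangle=-\mathsf E\sum_{\mathcal C}(\ln\vartheta_{s_{\mathcal C}})''-\mathsf E\Big[\sum_{\mathcal C}(\ln\vartheta_{s_{\mathcal C}})'\Big]^2\le CNe^{-n/2}+\frac{4\,\mathsf EW_{n/4}}{n^2}.
$$

By (S6) and Jensen's inequality, $\overline{\mathsf EW_{n/4}}\le CNe^{-cn}$. Since $n=\sqrt{\gamma/T}$, the second bound follows.

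## Spin Correlations

Let $x\ne y$ and $h=0$. At a step boundary near $\beta/2$, insert the CP map $\mathcal O_\pm X=F_\pm XF_\pm$ and declare $x,y$ active. For $F_\pm=1\pm\sigma_x^a\sigma_y^a$, layer symmetry gives

$$
\langle\mathcal O_+-\mathcal O_-\rangle=16\langle S^a_{x1}S^a_{y1}\rangle .
$$

For $F_\pm=\sigma_x^a\pm\sigma_y^a$, the difference is $-16\langle S^a_{x1}S^a_{y2}\rangle$. In both cases $0\le\langle\mathcal O_\pm\rangle\le4$.

The bounds (S2) and (S3) used only that the remaining evolution is CP. Lemma 1 therefore holds with either insertion. We also open the two cells just before the inserted points, which changes probabilities by a factor of at most $\epsilon^{-2}$.

Suppose that the active cluster of the inserted point $x$ contains neither the inserted point $y$ nor a point at time $0$ or $\beta$. Rotate this cluster by $\pi$ about a coordinate axis other than $a$. The rotation passes through the evolution as $Q_{\mathcal C}$ does, and it exchanges $\mathcal O_+$ with $\mathcal O_-$. Such histories cancel in the difference.

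The probability of reaching time $0$ or $\beta$ vanishes as $\beta\to\infty$, since each step is entirely closed with probability at least $\eta^N$. The probability of reaching $y$ is bounded by (S5). This proves Eq. (4) and completes Theorem 1. ∎

## Order in Rare Regions

In this section $D=h=0$, and constants are uniform for $J_-\le1$. Let $\psi_i=(-1)^{i_1+\dots+i_d}S^z_{i1}$ and $\psi(b)=\sum_ib_i\psi_i$. Let $\psi_Q$ be the mean of $\psi_i$ over a cube $Q$, and let $E_0$ be the ground-state energy.

On an even torus with uniform nearest-neighbor couplings, Gaussian domination [14] states that

$$
H-E_0\ge\psi(b)-\frac{\|b\|_{-1}^2}{2(1-J_2)},\qquad \|b\|_{-1}^2=(b,(-\Delta)^{-1}b), \tag{S9}
$$

for real $b$ with zero sum. It applies because $H_e$ is a sum of two reflection-positive terms: exchange $1-J_2$ within each layer, and exchange $J_2$ between total dimer spins.

A *rare region* is a cube $B'$ of side $4L$, with $L$ a power of two, in which all $J_i\le J_-+L^{-d}$. Let $B$ be its central cube of side $L$. We compute $\|b\|_{-1}$ on the torus obtained by closing $B'$.

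**Lemma 4.** *In the nearest-neighbor model, for $b$ supported in $B$ with zero sum,*

$$
H-E_0\ge\psi(b)-C\|b\|^2_{-1}-\mathcal E_L. \tag{S10}
$$

*Here $\mathcal E_L=CL^{d-1}$ in general, and $\mathcal E_L=CL^{d-2}\ln^2L$ if $J_2=0$.*

*Proof.* Setting $J_i=J_-$ in $B'$ changes $H$ by $O(1)$. Cutting out $B'$ and closing it into a torus changes $H$ by $O(L^{d-1})$. The first claim then follows from (S9).

For $J_2=0$ we adapt the argument given for the Hubbard model in Sec. 2 of Ref. [15]. The spins, now labeled $k$, form a bipartite graph. Rotate one sublattice by $\pi$ about the $z$ axis, and define

$$
\mathcal Z(u,w)=\langle\Omega|e^{-\beta[H-\psi(b)-\sum_k(u_kS_k^++w_kS_k^-)]}|\Omega\rangle,
$$

where $\Omega$ is the sum of all $S^z$ basis states.

Identify a basis state with the monomial $\prod_{k\text{ up}}x_k$. A polynomial is *stable* if it has no zero when all its variables lie in the upper half-plane. Thus $\Omega=\prod_k(1+x_k)$ is stable. An invertible linear map on such polynomials preserves stability if its symbol, the image of $\prod_k(x_k+y_k)$, is stable [19].

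In a Trotter product, the longitudinal fields only rescale variables. The source factors have symbols $x+y+uxy$ and $x+y+w$, which are stable for $\mathrm{Im}\,u<0<\mathrm{Im}\,w$. An exchange factor has symbol

$$
x_1x_2+y_1y_2+(1+a)(x_1y_2+x_2y_1)+a(x_1y_1+x_2y_2),\qquad a\ge0.
$$

Its coefficients are nonnegative, and its Hessian has eigenvalues $2+2a,0,-2a,-2$. Only one is positive, so it is stable. The bra $\langle\Omega|$ sets all $x_k=1$. By Hurwitz's theorem, the Trotter approximants of $\mathcal Z$ are stable in $(-u,w)$.

For a real stable polynomial $P$, each $\partial_k\ln P$ has nonpositive imaginary part in the upper half-planes. Hence $\partial_k\partial_l\ln P\le0$ at real points where $P>0$. For $u,w\ge0$, the $uu$ and $ww$ derivatives of $\ln\mathcal Z$ are therefore nonpositive, and the $uw$ derivatives are nonnegative.

Now apply fields $\lambda_k\ge0$ along $x$, not all zero. The ground state is unique and positive by the Perron–Frobenius theorem. Letting $\beta\to\infty$, these signs show that its static susceptibilities satisfy $|\chi^{xx}_{kl}|\le\chi^{yy}_{kl}$.

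Rotate the field at $k$ about $z$ by an angle $\theta a_k$. The second derivative of the energy at $\theta=0$ is

$$
\sum_k\lambda_ka_k^2\langle S_k^x\rangle-\sum_{kl}\lambda_k\lambda_l\chi^{yy}_{kl}a_ka_l=\tfrac12\sum_{kl}\lambda_k\lambda_l\chi_{kl}^{yy}(a_k-a_l)^2 .
$$

The equality holds because adding a constant to $a$ has no effect. Moving the rotation onto the exchange terms and using the variational principle bounds this expression by $C\sum|\nabla a|^2$.

Put a field $\lambda$ on the boundary dimers of $B'$ and a field $\lambda'$ on $B$. Choose $a=1$ on $B$, decreasing linearly to zero at the boundary. The ground-state energy then satisfies

$$
|\partial_\lambda\partial_{\lambda'}E(\lambda,\lambda';b)|\le CL^{d-2}/\lambda\lambda' .
$$

Integrate both fields from $L^{-d}$ to $L^d$; smaller fields change $E$ by $O(1)$. The response $r(\lambda,\lambda')=E(\lambda,\lambda';b)-E(\lambda,\lambda';0)$ thus obeys

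$$
r(0,0)=r(L^d,0)+r(0,L^d)-r(L^d,L^d)+O(L^{d-2}\ln^2L).
$$

A field $L^d$ freezes the spins on which it acts. Indeed, a spin that is reversed with probability $q$ costs $L^dq$ and gains at most $C(1+|b_k|)\sqrt q$. So the last two responses are $O(1+\|b\|_2^2)$, and $\|b\|_2^2\le4d\|b\|_{-1}^2$. Also, up to $O(1)$, $r(L^d,0)$ does not depend on anything beyond the frozen boundary.

The same argument applies on the torus. The two values of $r(0,0)$ therefore agree up to the errors in (S10), and (S9) finishes the proof. ∎

We convert such energy bounds into bounds on fluctuations by a weak measurement. Let $A_\nu$ be real linear combinations of the $\psi_i$. Suppose that, for all real $c_\nu$,

$$
H-E_0\ge\sum_\nu c_\nu A_\nu-\frac G2\sum_\nu c_\nu^2-\mathcal E .
$$

Measure the $A_\nu$ with Kraus operators proportional to $\exp[-\sum_\nu(u_\nu-A_\nu)^2/4\sigma^2]$. Averaging over the outcomes $u_\nu$ multiplies a matrix element of $H$ by $\exp[-\sum_\nu(\delta A_\nu)^2/8\sigma^2]$, where $\delta A_\nu$ is the change of $A_\nu$ in that element. Let $\delta E$ be the mean of $H-E_0$ after the measurement. Choosing $c_\nu=\kappa u_\nu$ for each outcome and averaging gives

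$$
\kappa\sum_\nu\langle A_\nu^2\rangle-\frac{G\kappa^2}2\sum_\nu\left(\langle A_\nu^2\rangle+\sigma^2\right)\le\delta E+\mathcal E. \tag{S11}
$$

We also need a property of the clean single-layer Heisenberg antiferromagnet. There is $q_*>0$ such that every translation- and spin-rotation-invariant state of minimal energy density has

$$
\lim_{|Q|\to\infty}\langle\psi_Q^2\rangle\ge q_*. \tag{S12}
$$

For $d=2$ this is Corollary 1.3 of Ref. [15], which rests on Ref. [16].

For $d=3$, average the state over lattice symmetries and take $A=\psi(-\Delta f)$ with $f$ finitely supported. Apply (S9) and (S11), per unit volume, to well-separated translates of $A$. Optimizing $\kappa$ and letting $\sigma\to\infty$ yields

$$
\langle A^2\rangle^2\le\tfrac14\|\nabla f\|_2^2\,\langle[A,[H,A]]\rangle .
$$

For $f$ concentrated in momentum, this is the infrared bound of Kennedy, Lieb and Shastry [14]. Their sum rule bounds the limit in (S12) below by $e_0/9-0.083\sqrt{e_0}$, where $-e_0$ is the energy per site. This is positive because $e_0\ge3/4$.

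**Lemma 5.** *Let $J_-$ be small and $L$ large, and assume (S10). For each power of two $\ell\le L$ with $\ell^2\mathcal E_L\le cL^d$, some cube $Q\subset B$ of side $\ell$ has $\langle\psi_Q^2\rangle\ge q_*/4$ in the ground state.*

*Proof.* Let $q_\ell$ be the mean of $\langle\psi_Q^2\rangle$ over the dyadic cubes of side $\ell$ in $B$. Set $A_Q=\psi_Q-\psi_{\hat Q}$, where $\hat Q$ is the parent cube. The mean of $\langle A_Q^2\rangle$ equals $q_\ell-q_{2\ell}$.

By the Poincaré inequality on the parent cubes, (S10) gives $G=C\ell^{2-d}$. A spin exchange alters boundedly many $A_Q$, each by $O(\ell^{-d})$, so $\delta E\le CL^d\ell^{-2d}/\sigma^2$. With $\kappa=1/G$ and $\sigma^2=\ell^{1-d}$, Eq. (S11) becomes

$$
0\le q_\ell-q_{2\ell}\le C\ell^{1-d}+C\ell^2\mathcal E_L/L^d. \tag{S13}
$$

Fix $\ell_0$ so that the first terms sum to less than $q_*/4$ over dyadic $\ell\ge\ell_0$.

By the variational principle, the energy density of layer 1 in $B$ is within $C(J_-+1/L)$ of the single-layer minimum. It follows that $q_{\ell_0}\ge3q_*/4$ for small $J_-$ and large $L$. Otherwise, take counterexamples with $J_-\to0$ and $L\to\infty$, and average them over translations by multiples of $\ell_0$. A limit point is a periodic minimizing state. By convexity it has $\langle\psi_Q^2\rangle\le3q_*/4$ on arbitrarily large cubes, so its translation average contradicts (S12).

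Summing (S13) from $\ell_0$ proves the lemma. ∎

## Gaplessness and Low-Field Scaling

For the cube $Q$ of Lemma 5, let $O=\ell^{-d}\sum_{i\in Q}(-1)^{i_1+\dots+i_d}S^+_{i1}$. Rotation invariance and the double-commutator estimate of Ref. [20] give, for the zero-field Hamiltonian and its ground state,

$$
\langle O^\dagger O\rangle\ge q_*/2,\qquad \langle O^\dagger(H-E_0)O\rangle\le\langle[O^\dagger,[H,O]]\rangle\le C\ell^{-d}. \tag{S14}
$$

*Proof of Theorem 2(a).* Act on this state with the local quantum channel whose generator on observables is $\mathcal K(Y)=O^\dagger YO-\frac12\{O^\dagger O,Y\}$. We have $\mathcal K(M)=O^\dagger O$, $\|\mathcal K\|\le2$ and $\|\mathcal K(H-hM)\|\le C$. After a time $u$, the mean of $H-hM$ has therefore changed by at most

$$
u\,(C\ell^{-d}-hq_*/2)+Cu^2.
$$

Choose $\ell^d$ of order $1/h$ with a large prefactor, and $u=ch$. The change is then below $-c'h^2$. The gains from disjoint rare regions add, because no term of $H$ touches two of the cubes $Q$.

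In a fixed tiling, rare regions have density at least $\exp(-CL^d\ln L)$. Concavity of the ground-state energy in $h$ thus gives

$$
m(0,h)\ge ch\exp(-CL^d\ln L).
$$

Lemmas 4 and 5 allow $L$ of order $\ell^2$ in general, and of order $\ell\ln\ell$ when $J_2=0$. This proves Eq. (5). ∎

*Proof of Theorem 2(b).* The bonds $\{1,2\}$, $\{4L-1,4L\}$ and all $\{k,k+2\}$ join the sites $1,\dots,4L$ into one cycle. Taking products, a cube of $V=(4L)^d$ dimers forms an isolated torus with all $J_i=J_-$ with probability at least $e^{-CV}$.

On this torus (S10) holds with $\mathcal E_L=0$, so Lemma 5 applies with $\ell=L$. By (S14), there is a state with $M\ne0$ within $C_1/V$ of the ground-state energy. The torus has $4^V$ states, so its Gibbs probability of $M\ne0$ satisfies

$$
P_h\ge\tfrac12\min\left\{1,\;4^{-V}e^{\beta(h-C_1/V)}\right\}.
$$

Spin-reversal symmetry gives $\langle M\rangle\ge\tanh(\beta h)P_h$, and at zero field $\langle M^2\rangle\ge P_0$. The other components of the lattice contribute nonnegative amounts to both quantities.

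Choose the smallest allowed $V$ with $C_1/V\le\max(h,\sqrt T)$. Then $V$ is of order $1/(h+\sqrt T)$ and $P_h\ge e^{-CV}$. Multiplying by the density of these tori proves Eq. (6). ∎
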